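\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, enumitem, tikz, bm}
\usepackage{hyperref}
\usepackage[noabbrev, capitalize]{cleveref}

\title{A short proof of the forbidden subgraph threshold for\\graphs and signed graphs with eigenvalues bounded from below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Gl}{\G(\la)}
\newcommand{\Gs}{\G^\pm(\la)}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
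\newcommand{\T}{\intercal}
\newcommand{\one}{\bm{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\maketitle

\begin{abstract}
Jiang and Polyanskii proved that the graphs whose adjacency eigenvalues are all at least $-\lambda$ are characterized by finitely many forbidden induced subgraphs exactly when $\lambda < \lambda^* \approx 2.01980$, and that the same holds for signed graphs. Their proof is computer-assisted. We give a short proof of both theorems that uses no computer, no list of forbidden subgraphs, and no classification of graphs or root systems. Below $\lambda^*$, the main step is a rearrangement inequality that compares an arbitrary tree with a path. From $\lambda^*$ on, a greedy construction produces arbitrarily large minimal forbidden subgraphs.
\end{abstract}

\section{Introduction} \label{sec:intro}

A hereditary family of graphs is determined by its minimal obstructions, and a basic question is whether there are finitely many of them. This paper concerns that question for the family $\Gl$ of graphs $G$ with $\la_1(G) \ge -\la$, where $\la_1(G)$ denotes the smallest eigenvalue of the adjacency matrix $A_G$.

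\begin{remark}
The word \emph{subgraph} always means induced subgraph. A graph belongs to $\Gl$ precisely when $A_G + \la I$ is positive semidefinite, so all its subgraphs then belong to $\Gl$ too.
\end{remark}

\begin{definition}
Let $\G$ be a family that is closed under taking subgraphs. A \emph{minimal forbidden subgraph} for $\G$ is a graph outside $\G$ all of whose proper subgraphs lie in $\G$. We say that $\G$ has a \emph{finite forbidden subgraph characterization} if, up to isomorphism, there are finitely many such graphs.
\end{definition}

The classical case is $\la = 2$. Cameron, Goethals, Seidel and Shult~\cite{CGSS76} described $\G(2)$ in terms of root systems, and Kumar, Rao and Singhi~\cite{KRS82} showed that its minimal forbidden subgraphs have at most $10$ vertices. Bussemaker and Neumaier~\cite{BN92} enumerated these graphs and asked for which $\la$ the corresponding list is finite. Jiang and Polyanskii found the answer.

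\begin{theorem}[Theorem~1.3 of Jiang and Polyanskii~\cite{JP25}] \label{thm:main1}
Let $\rho$ be the real root of $x^3 = x+1$, and put $\la^* := \rho^{1/2} + \rho^{-1/2} \approx 2.01980$. Then $\Gl$ has a finite forbidden subgraph characterization if and only if $\la < \la^*$.
\end{theorem}

Their work also extends the study of limit points begun by Hoffman~\cite{H77}.

\begin{corollary}[Corollary~1.4 of \cite{JP25}] \label{cor:limit}
Let $\la > 2$. The smallest eigenvalues of graphs accumulate at $-\la$ if and only if $\la \ge \la^*$.
\end{corollary}

In a \emph{signed graph} $G$ each edge carries a sign $\pm1$, and this sign is the corresponding entry of $A_G$. Write $\Gs$ for the family of signed graphs with $\la_1(G) \ge -\la$.

\begin{theorem}[Theorem~1.5 of \cite{JP25}] \label{thm:main2}
The family $\Gs$ has a finite forbidden subgraph characterization if and only if $\la < \la^*$.
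\end{theorem}

The proof in \cite{JP25} uses different tools in three ranges. For $\la < 2$, it analyzes extensions of claws, diamonds and cycles, and applies a characterization of line graphs. For $\la \in [2,\la^*)$, it uses the known case $\la = 2$, the $31$ minimal forbidden subgraphs for generalized line graphs ($49$ in the signed setting), and a computer check of their extensions. For $\la \ge \la^*$, it combines a theorem of Shearer~\cite{S89} with five estimates for so-called rowing graphs and a lexicographic minimality argument. Later work builds on that proof. The classification by Acharya and Jiang~\cite{AJ24} quotes the computer-verified lemma, and the extension to integer matrices by Jiang~\cite{J25} quotes \cref{thm:main2}.

We prove all three statements from linear algebra, Ramsey's theorem and Dickson's lemma. Inside a large connected signed graph we choose a largest line graph of a tree. The adjacencies of any further vertex are then the differences of an integer function on the tree, and the eigenvalue bound limits a certain energy of this function. Sorting the values of the function reduces the tree to a path, where the energy is explicit. This single estimate handles every $\la < \la^*$, with or without signs.

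Several ingredients come from earlier work. From \cite{JP25} we take the plan of showing that large connected members of $\Gs$ lie in $\G^\pm(2)$, the use of Ramsey's theorem, the application of Dickson's lemma to trees with bounded branches, and the chains of cliques that make up rowing graphs. Representing $A_G + 2I$ as a Gram matrix of roots goes back to \cite{CGSS76}, and recovering a graph from a Schur complement is in the spirit of the star complement technique \cite{CRS04}. The sorting argument is a standard discrete form of the P\'olya--Szeg\H{o} inequality (see \cite{S22} for such inequalities on graphs). The greedy choice in \cref{sec:above} follows the idea of Shearer~\cite{S89}, and attaching large cliques is a device of Hoffman~\cite{H77}. The new part is the use of rearrangement to build the root representation directly, together with the shorter arguments in the other two ranges.

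We prove \cref{thm:main1,thm:main2,cor:limit} in \cref{sec:forb}. In \cref{sec:discussion} we comment on the role of $\la^*$ and on quantitative bounds.

\section{Forbidden subgraphs for \texorpdfstring{$\Gl$ and $\Gs$}{graphs and signed graphs}} \label{sec:forb}

We view a graph as a signed graph with all edges positive. A graph is then a minimal forbidden subgraph for $\Gl$ if and only if it is one for $\Gs$. So it suffices to show that the minimal forbidden subgraphs for $\Gs$ have bounded order when $\la < \la^*$, and that those for $\Gl$ have unbounded order when $\la \ge \la^*$.

For $\la > 2$ we define $\theta \in (0,1)$ by
\[
    \theta + \theta^{-1} = \la.
\]
Thus $\theta$ decreases with $\la$. It equals $0.8$ at $\la = 2.05$ and $0.5$ at $\la = 2.5$. The constant $\la^*$ enters as follows.

\begin{proposition} \label{prop:theta}
For $\la > 2$, each of the following two inequalities is equivalent to $\la < \la^*$:
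\[
    \theta + \theta^3 + \theta^5 > \la, \qquad \theta + \theta^3 > \la - 1/\la.
\]
\end{proposition}

\begin{proof}
The differences of the two sides are $(\theta^4 + \theta^6 - 1)/\theta$ and $(\theta^4 + \theta^6 - 1)/(\theta + \theta^3)$ respectively. The common numerator increases with $\theta$ and vanishes at $\theta = \rho^{-1/2}$.
\end{proof}

Next we observe that a large minimal forbidden subgraph only just fails the eigenvalue bound. This is an instance of a general fact about matrices whose small principal submatrices are positive semidefinite (cf.\ \cite{BDSS}).

\begin{lemma} \label{lem:average}
Every minimal forbidden subgraph $F$ for $\Gs$ is connected. If it has $n \ge 3$ vertices, then
\[
    -\frac{n-1}{n-2}\,\la \le \la_1(F) < -\la.
\]
\end{lemma}

\begin{proof}
The smallest eigenvalue is attained by a component, so $F$ is connected. Let $x$ be a unit eigenvector for $\la_1(F)$, and let $x^{(v)}$ be $x$ with its entry at $v$ replaced by $0$. By minimality, $(x^{(v)})^\T (A_F + \la I) x^{(v)} \ge 0$ for every vertex $v$. In the sum over $v$, each off-diagonal term occurs $n-2$ times and each diagonal term $n-1$ times. Hence $(n-2)\la_1(F) + (n-1)\la \ge 0$.
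\end{proof}

Two signed graphs are \emph{switching equivalent} if their adjacency matrices are conjugate by a diagonal $\pm1$ matrix. In that case they have the same eigenvalues. An \emph{incidence matrix} $B$ of a tree $T$ has one row for each vertex and one column $\pm(e_x - e_y)$ for each edge $xy$, where the $e_x$ are the standard basis vectors. Since $T$ is bipartite, one choice of signs gives $B^\T B = A_{L(T)} + 2I$, where $L(T)$ is the line graph of $T$. Changing the signs of columns corresponds to switching. Therefore a signed graph $G$ is switching equivalent to $L(T)$ if and only if $A_G + 2I = B^\T B$ for some incidence matrix $B$ of $T$.

Both ranges below $\la^*$ follow from the next theorem, which we prove in \cref{sec:middle}. It contains Theorems~2.10 and~3.9 of \cite{JP25}, the two results that rest on the computer check there.

\begin{theorem} \label{thm:structure}
For every $\la < \la^*$ there is $N \in \N$ with the following property. If $G \in \Gs$ is connected and has more than $N$ vertices, then, for a suitable order of the vertices,
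\[
    A_G + 2I = R^\T R \quad\text{with}\quad R = (B \mid \Phi),
\]
where $B$ is an incidence matrix of a tree and $\Phi$ is an integer matrix, possibly without columns. In particular, $\la_1(G) \ge -2$.
\end{theorem}

We write $M \succeq M'$ when $M - M'$ is positive semidefinite. To \emph{eliminate} a positive definite block $P$ from a symmetric matrix
$M = \left(\begin{smallmatrix} P & Q \\ Q^\T & Y \end{smallmatrix}\right)$
is to pass to the Schur complement $Y - Q^\T P^{-1} Q$. This matrix is positive definite, or semidefinite, exactly when $M$ is. Several blocks may be eliminated one after another.

\subsection{Proof of \texorpdfstring{\cref{thm:main1,thm:main2}}{the main theorems} for \texorpdfstring{$\la < 2$}{lambda < 2}} \label{sec:below}

We use the following lemma.

\begin{lemma}[Dickson~\cite{D13}] \label{lem:dickson}
In every infinite sequence $t_1, t_2, \dots$ in $\N^k$ there are $i < j$ such that $t_i \le t_j$ in each coordinate. \qed
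\end{lemma}

\begin{proof}[Proof of \cref{thm:main1,thm:main2} for $\la < 2$, assuming \cref{thm:structure}]
Fix $\delta > 0$ with $\la < 2 - \delta$, and let $F$ be a sufficiently large minimal forbidden subgraph for $\Gs$. By \cref{lem:average}, $F$ is connected and $A_F + 2I \succeq \delta I$. Write $A_F + 2I = R^\T R$ with $R = (B \mid \Phi)$ as in \cref{thm:structure}, where $B$ belongs to a tree $T$ on $n$ vertices.

The columns of $R$ are linearly independent, so $\Phi$ has at most one column. Suppose that it has one, say $\phi$. Then $R$ is square, so $RR^\T \succeq \delta I$ as well. The all-ones vector satisfies $B^\T \one = 0$, and $\phi$ is an integer vector with $\norm{\phi}^2 = 2$. Hence
\[
    \delta n \le \norm{R^\T \one}^2 = (\phi^\T \one)^2 \le 4.
\]
This is impossible when $F$, which has $n$ vertices in this case, is large. So $R = B$, and $F$ is switching equivalent to $L(T)$.

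The matrix $BB^\T$ has the same nonzero eigenvalues as $B^\T B$, and its kernel is spanned by $\one$. Thus $\norm{B^\T f}^2 \ge \delta \norm{f}^2$ for all $f \perp \one$. Let $c$ be a centroid of $T$, so that every component $X$ of $T - c$ has at most $n/2$ vertices. Exactly one edge leaves $X$, so the choice $f = \one_X - (\abs{X}/n)\one$ gives
\[
    1 \ge \delta \abs{X}\left(1 - \abs{X}/n\right) \ge \delta\abs{X}/2.
\]
Rooted at their neighbors of $c$, the components of $T - c$ therefore belong to a finite list of rooted trees that depends only on $\delta$. Let $t(F)$ be the vector that counts how often each member of the list occurs.

Suppose that there are minimal forbidden subgraphs $F_1, F_2, \dots$ of increasing order, all sufficiently large. \cref{lem:dickson} gives $i < j$ with $t(F_i) \le t(F_j)$. The tree of $F_i$ is then a subtree of the tree of $F_j$, so $F_i$ is switching equivalent to a proper subgraph of $F_j$. As $\la_1(F_i) < -\la$, this contradicts the minimality of $F_j$.
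\end{proof}

\subsection{Proof of \texorpdfstring{\cref{thm:main1,thm:main2}}{the main theorems} for \texorpdfstring{$\la \in [2,\la^*)$}{lambda in [2, lambda*)}} \label{sec:middle}

\begin{proof}[Proof of \cref{thm:main1,thm:main2} for $\la \in [2,\la^*)$, assuming \cref{thm:structure}]
Fix $\mu \in (\la, \la^*)$. By \cref{lem:average}, a sufficiently large minimal forbidden subgraph $F$ for $\Gs$ is a connected member of $\G^\pm(\mu)$. \cref{thm:structure} then gives $\la_1(F) \ge -2 \ge -\la$, a contradiction.
\end{proof}

We turn to \cref{thm:structure}. Increasing $\la$ only strengthens it, so for the rest of this subsection we fix $\la \in (2,\la^*)$ and put $\eps := \la - 2$.

\begin{definition}[Energy]
Let $T$ be a tree with incidence matrix $B$. The \emph{energy} of $\phi \in \R^{V(T)}$ is
\[
    \E_T(\phi) := \phi^\T B (B^\T B + \eps I)^{-1} B^\T \phi.
\]
\end{definition}

Adding a constant to $\phi$ does not change its energy. The positive definite matrix $W := (I + BB^\T/\eps)^{-1}$ satisfies
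\begin{equation} \label{eqn:w}
    B (B^\T B + \eps I)^{-1} B^\T = BB^\T(BB^\T + \eps I)^{-1} = I - W.
\end{equation}
The minimum of $\norm{\phi}^2 - 2\phi^\T f + f^\T W^{-1} f$ over $f$ is $\norm{\phi}^2 - \phi^\T W \phi$. In other words,
\begin{equation} \label{eqn:variational}
    \E_T(\phi) = \min_{f \in \R^{V(T)}} \bigg( \norm{\phi - f}^2 + \frac{1}{\eps} \sum_{xy \in E(T)} (f_x - f_y)^2 \bigg).
\end{equation}
This formula shows that the energy is smallest when $T$ is a path along which $\phi$ is monotone.

\begin{lemma} \label{lem:sort}
Let $T$ be a tree on $n \ge 2$ vertices. Let $\phi^*_1 \ge \dots \ge \phi^*_n$ be the entries of $\phi \in \R^{V(T)}$ in sorted order, and put $b_i := \phi^*_i - \phi^*_{i+1}$. Then
\[
    \E_T(\phi) \ge \sum_{i=1}^{n-1} c_{\min(i,n-i)}\, b_i^2, \quad\text{where}\quad c_k := (1-\theta^n)(\theta + \theta^3 + \dots + \theta^{2k-1}).
\]
\end{lemma}

\begin{proof}
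Let $f$ attain the minimum in \eqref{eqn:variational}, and let $f^*$ be its sorted version. The rearrangement inequality gives $\norm{\phi - f} \ge \norm{\phi^* - f^*}$. Number the vertices of $T$ so that $f_1 \ge \dots \ge f_n$. An edge $ij$ with $i < j$ satisfies $(f_i - f_j)^2 \ge \sum_{i \le k < j} (f_k - f_{k+1})^2$. Since $T$ is connected, for each $k < n$ some edge $ij$ has $i \le k < j$. Hence
\[
    \sum_{xy \in E(T)} (f_x - f_y)^2 \ge \sum_{k=1}^{n-1} (f^*_k - f^*_{k+1})^2.
\]
Applying \eqref{eqn:variational} to the path $P$ with vertices $1, \dots, n$ in this order, we obtain
\[
    \E_T(\phi) \ge \E_P(\phi^*) = b^\T M^{-1} b,
\]
where $M$ is the tridiagonal matrix of order $n-1$ with $\la$ on the diagonal and $-1$ next to it.

The numbers $s_k := \theta^{-k} - \theta^k$ satisfy $s_0 = 0$, $s_{k-1} + s_{k+1} = \la s_k$ and $s_{j+1}s_{n-j} - s_j s_{n-j-1} = s_1 s_n$. It follows that $(M^{-1})_{ij} = s_i s_{n-j}/(s_1 s_n)$ for $i \le j$. All these entries are positive and all $b_i$ are nonnegative, so $b^\T M^{-1} b \ge \sum_i (M^{-1})_{ii}\, b_i^2$. Finally, with $k = \min(i, n-i)$,
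\[
    (M^{-1})_{ii} = \frac{1 - \theta^{2k}}{\theta^{-1} - \theta} \cdot \frac{1 - \theta^{2(n-k)}}{1 - \theta^{2n}} \ge c_k. \qedhere
\]
\end{proof}

On a large tree, this leaves very few integer vectors of energy at most $\la$.

\begin{lemma} \label{lem:integer}
There is $n_0 \in \N$ such that the following holds for every tree $T$ with at least $n_0$ vertices and every integer vector $\phi$ with $\E_T(\phi) \le \la$. After adding a suitable integer constant to $\phi$, either $\norm{\phi}^2 \le 1$, or $\norm{\phi}^2 = 2$ and $\E_T(\phi) > \la - 1/\la$.
\end{lemma}

\begin{proof}
By \cref{prop:theta} and $\theta > 0.8$, we can choose $n_0 \ge 6$ so that for $n \ge n_0$,
\[
    c_1 > 0.8, \qquad c_2 > \la - 1/\la > 1.5, \qquad c_3 > \la.
\]
The gaps $b_i$ in \cref{lem:sort} are nonnegative integers with $\sum_i c_{\min(i,n-i)} b_i^2 \le \la$, and $c_k$ increases with $k$. Each of $4c_1$, $c_1 + c_2$ and $c_3$ exceeds $\la$. So every nonzero gap equals $1$, and the set of $i$ with $b_i = 1$ is one of
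\[
    \varnothing, \quad \{1\}, \quad \{n-1\}, \quad \{2\}, \quad \{n-2\}, \quad \{1, n-1\}.
\]
Subtract $\phi^*_3$ from all entries of $\phi$. In the first three cases we get $\norm{\phi}^2 \le 1$. In the last three we get $\norm{\phi}^2 = 2$ and $\E_T(\phi) \ge \min(c_2, 2c_1) = c_2 > \la - 1/\la$.
\end{proof}

\begin{proof}[Proof of \cref{thm:structure}]
Let $n_0$ be as in \cref{lem:integer}, let $G \in \Gs$ be connected and sufficiently large, and write $A = A_G$.

\medskip
\noindent\textit{Step 1: Choosing a tree.} Either $G$ contains a path on $n_0$ vertices, or it has a vertex of very large degree. In the second case, by Ramsey's theorem, the neighborhood of this vertex contains five independent vertices, an all-negative $K_4$, or an all-positive $K_{n_0}$. The first two options give subgraphs with smallest eigenvalues $-\sqrt5$ and $-3$, so they are excluded. A signed path is switching equivalent to the line graph of a path, and $K_{n_0}$ is the line graph of a star.

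Let $S$ be a largest vertex set such that $G[S]$ is switching equivalent to the line graph of a tree $T$. We have just seen that $\abs{S} \ge n_0$, so \cref{lem:integer} applies to $T$. Write $A_{G[S]} + 2I = B^\T B$ for an incidence matrix $B$ of $T$.

\medskip
\noindent\textit{Step 2: Assigning vectors to the other vertices.} Arbitrary integers on the edges of a tree are the differences of an integer function on its vertices. So for each $v \notin S$ there is an integer vector $\phi_v$, unique up to an additive constant, with
\[
    B^\T \phi_v = (A_{sv})_{s \in S}.
\]
Eliminate the block $B^\T B + \eps I$, indexed by $S$, from $A + \la I \succeq 0$. By \eqref{eqn:w}, the resulting positive semidefinite matrix $C$ has entries
\begin{equation} \label{eqn:schur}
    C_{vv} = \la - \E_T(\phi_v), \qquad C_{uv} = A_{uv} - \phi_u^\T \phi_v + \phi_u^\T W \phi_v \quad (u \ne v).
\end{equation}
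In particular $\E_T(\phi_v) \le \la$, and we choose the constant in $\phi_v$ as in \cref{lem:integer}.

If $\phi_v = \pm e_x$, attach a new leaf $y$ to the vertex $x$ of $T$, and assign to $v$ the column $\pm(e_x - e_y)$. This shows that $G[S \cup \{v\}]$ is switching equivalent to the line graph of a tree, contrary to the choice of $S$. The vertices outside $S$ therefore split into
\[
    V_0 := \{v : \phi_v = 0\} \quad\text{and}\quad V_2 := \{v : \norm{\phi_v}^2 = 2\}.
\]
For $u \in V_2$, \cref{lem:integer} gives
\begin{equation} \label{eqn:small}
    \phi_u^\T W \phi_u = 2 - \E_T(\phi_u) < C_{uu} < 1/\la < 1/2.
\end{equation}

\medskip
\noindent\textit{Step 3: Checking the inner products.} Let $u \in V_2$ and $v \in V_0$. By \eqref{eqn:schur} and \eqref{eqn:small},
\[
    A_{uv}^2 = C_{uv}^2 \le C_{uu} C_{vv} = \la C_{uu} < 1,
\]
so $A_{uv} = 0$. The vertices in $V_0$ have no neighbors in $S$ either. Since $G$ is connected, $V_0$ is empty.

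Now let $u, v \in V_2$ be distinct. The Cauchy--Schwarz inequality for $C$ and for $W$, together with \eqref{eqn:small}, gives
\[
    \abs{A_{uv} - \phi_u^\T \phi_v} \le \abs{C_{uv}} + \abs{\phi_u^\T W \phi_v} < \frac12 + \frac12.
\]
The left side is an integer, so $A_{uv} = \phi_u^\T \phi_v$. The matrix $\Phi$ with columns $\phi_v$ for $v \in V_2$ is therefore as required.
\end{proof}

\subsection{Proof of \texorpdfstring{\cref{thm:main1,thm:main2}}{the main theorems} for \texorpdfstring{$\la \ge \la^*$}{lambda >= lambda*}} \label{sec:above}

All graphs in this subsection are unsigned. We first build long graphs that stay close to the boundary of $\Gl$.

\begin{definition}[Pivot and critical graph]
Let $\la > 2$, and let $F$ be a graph with a root $r$ such that $A_{F-r} + \la I$ is positive definite. The \emph{pivot} of $(F,r)$ is the number that remains after this block is eliminated from $A_F + \la I$. We call $(F,r)$ \emph{critical} if its pivot lies in $[\theta, 1)$.
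\end{definition}

A critical graph has a positive pivot, so it belongs to $\Gl$. We shall repeatedly add a new clique $K_a$ and join all its vertices to a vertex set $X$. The block of this clique in $A + \la I$ is positive definite, and it has the eigenvector $\one$ with eigenvalue $a + \la - 1$. Eliminating it subtracts
\[
    t_a := \frac{a}{a + \la - 1}
\]
from every entry indexed by $X \times X$. This is also correct for $a = 0$.

\begin{lemma} \label{lem:critical}
Let $\la \in [\la^*, 2.45]$.
\begin{enumerate}[label=(\alph*)]
    \item \label{item:start} There exists a critical rooted graph.
    \item \label{item:step} If $(F,r)$ is critical, then for some $a \ge 0$ so is $(F',r')$, where $F'$ is obtained from $F$ by adding a vertex $r'$ adjacent to $r$ and a clique $K_a$ joined to both $r$ and $r'$.
    \item \label{item:stop} If $(F,r)$ is critical, then joining a sufficiently large clique to $r$ gives a graph outside $\Gl$.
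\end{enumerate}
\end{lemma}

\begin{proof}[Proof of \ref{item:start}]
Let the root be an end of a path on three vertices, and join $K_m$ to the root, where $m \ge 1$. With $z := \la - 1/\la$, the pivot is
\[
    h_m = \la - 1/z - t_m.
\]
By \cref{prop:theta},
\[
    h_1 - \theta = \frac{1}{\theta} - \frac{1}{\la} - \frac1z = \frac{1}{\theta + \theta^3} - \frac1z \ge 0.
\]
As $m \to \infty$, the pivot decreases to $\la - 1 - 1/z$. This limit is less than $1$, because $(\la - 2)z < 0.45 \cdot 2.05 < 1$. Let $m$ be least with $h_m < 1$. If $m = 1$, we are done. Otherwise $h_1 = z - 1/z \ge 1$, so $z > 1.6$, which forces $\la > 2.05$ and $\theta < 0.8$. Moreover
\[
    h_{m-1} - h_m = t_m - t_{m-1} \le t_2 - t_1 = \frac{\la - 1}{\la(\la+1)} < \frac15.
\]
Since $h_{m-1} \ge 1$, we get $h_m > 0.8 > \theta$.
\end{proof}

\begin{proof}[Proof of \ref{item:step}]
Let $d \in [\theta,1)$ be the pivot of $(F,r)$. For $a \ge 0$, write $t = t_a$ and
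\[
    y := \frac{d}{1-d} - \frac{a}{\la - 1} = \frac{d - t}{(1-d)(1-t)}.
\]
At $a = 0$ we have $y \ge \theta/(1-\theta)$, and each increment of $a$ lowers $y$ by $1/(\la-1) < 1$. So we can choose $a$ with
\[
    \frac{\theta}{1-\theta} \le y < \frac{\theta}{1-\theta} + 1 = \frac{1}{1-\theta}.
\]
In particular $d > t$. Eliminating $F - r$ and $K_a$ from $A_{F'} + \la I$ leaves the matrix
\[
    \begin{pmatrix} d - t & 1 - t \\ 1 - t & \la - t \end{pmatrix}
\]
indexed by $r$ and $r'$. Hence $A_{F'-r'} + \la I$ is positive definite, and the new pivot is
\[
    d' = \la - t - \frac{(1-t)^2}{d-t} = \la - 1 - \frac1y.
\]
The bounds on $y$ give $\theta \le d' < \la - 2 + \theta = 1 - (2\theta - 1)(1-\theta)/\theta$. Since $\theta > 1/2$, we have $d' < 1$.
\end{proof}

\begin{proof}[Proof of \ref{item:stop}]
Joining $K_m$ to $r$ changes the pivot $d < 1$ to $d - t_m$, which is negative for large $m$.
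\end{proof}

\begin{figure}[t]
    \centering
    \begin{tikzpicture}[very thick, scale=0.8,
        vertex/.style={circle, draw, fill=lightgray, inner sep=0pt, minimum width=4pt},
        blob/.style={circle, fill=lightgray, inner sep=2pt}]
        \draw[rounded corners=12pt] (-2.2,-0.8) rectangle (0.5,0.8);
        \node at (-1.3,0) {$F_0$};
        \draw (0,0) -- (4,0);
        \draw[loosely dotted] (4,0) -- (6,0);
        \draw (6,0) -- (8,0) -- (10,0);
        \draw (0,0) -- (1,1.6) -- (2,0) -- (3,1.6) -- (4,0);
        \draw (6,0) -- (7,1.6) -- (8,0);
        \node[blob] at (1,1.6) {$K_{a_1}$};
        \node[blob] at (3,1.6) {$K_{a_2}$};
        \node[blob] at (7,1.6) {$K_{a_n}$};
        \node[blob] at (10,0) {$K_m$};
        \node[vertex, label=below:{$r_0$}] at (0,0) {};
        \node[vertex, label=below:{$r_1$}] at (2,0) {};
        \node[vertex, label=below:{$r_2$}] at (4,0) {};
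        \node[vertex, label=below:{$r_{n-1}$}] at (6,0) {};
        \node[vertex, label=below:{$r_n$}] at (8,0) {};
    \end{tikzpicture}
    \caption{The graph $G_n$. A line to a clique stands for edges to all its vertices.} \label{fig:chain}
\end{figure}

\begin{proof}[Proof of \cref{thm:main1,thm:main2} for $\la \ge \la^*$]
We show that the minimal forbidden subgraphs for $\Gl$ have unbounded order.

\medskip
\noindent\textit{Case 1:} $\la \le 2.45$. Start from a critical graph $(F_0,r_0)$, and apply \cref{lem:critical}\ref{item:step} $n$ times to get a critical graph $(F_n,r_n)$. Join a clique $K_m$ to $r_n$ so that the resulting graph $G_n$ is outside $\Gl$ (see \cref{fig:chain}). Let $H$ be a minimal forbidden subgraph contained in $G_n$.

Since $F_n \in \Gl$, the graph $H$ meets $K_m$. Deleting $F_0 - r_0$ from $G_n$ leaves an edge-disjoint union of cliques with each vertex in at most two of them. If $A$ is its adjacency matrix and $Z$ is its clique--vertex incidence matrix, then $A + 2I \succeq Z^\T Z \succeq 0$. So $H$ also meets $F_0 - r_0$. Being connected, $H$ contains all of $r_0, \dots, r_n$, and $n$ was arbitrary.

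\medskip
\noindent\textit{Case 2:} $\la > 2.45$. Then $\la - 1/\la > 2.04 > \la^*$, and finitely many iterations of the map $\la \mapsto \la - 1/\la$ bring $\la$ into $[\la^*, 2.45]$. By induction on their number, we may assume that $\G(\la - 1/\la)$ has arbitrarily large minimal forbidden subgraphs.

For a graph $F$, let $F^+$ be obtained by attaching one new leaf to each vertex. Eliminating the new leaves shows that $F^+ \in \Gl$ if and only if $F \in \G(\la - 1/\la)$. Now let $F$ be a minimal forbidden subgraph for $\G(\la - 1/\la)$. Then $F^+ \notin \Gl$. For each vertex $v$ of $F$, the graph $F^+ - v$ consists of $(F-v)^+$ and an isolated vertex, so it lies in $\Gl$. Thus any minimal forbidden subgraph for $\Gl$ inside $F^+$ contains every vertex of $F$.
\end{proof}

\begin{proof}[Proof of \cref{cor:limit}]
If $\la \ge \la^*$, there are arbitrarily large minimal forbidden subgraphs for $\Gl$. By \cref{lem:average}, their smallest eigenvalues are less than $-\la$ and approach $-\la$. If $2 < \la < \la^*$, fix $\mu \in (\la,\la^*)$. \cref{thm:structure} leaves finitely many connected graphs, and hence finitely many smallest eigenvalues, with $\la_1 \in [-\mu,-2)$.
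\end{proof}

\section{Concluding remarks} \label{sec:discussion}

The two inequalities in \cref{prop:theta} describe the same tree. The first says that a long path with a leaf attached to its third vertex lies outside $\Gl$. The second says the same of a long path with a pendant path of length two attached to its second vertex. Both are the tree with three legs of lengths $1$, $2$ and $\ell$, whose spectral radius tends to $\la^*$ as $\ell \to \infty$, as Hoffman~\cite{H72} showed. \cref{lem:sort} explains why no other configuration has to be examined.

Our argument gives finiteness and does not recover the sharp bound of \cite{KRS82} at $\la = 2$. For $\la \in [2,\la^*)$ it bounds the order of a minimal forbidden subgraph in terms of a Ramsey number, and for $\la < 2$ the use of Dickson's lemma gives no explicit bound. This suggests the following question.

\begin{problem}
How fast does the largest order of a minimal forbidden subgraph for $\Gs$ grow as $\la$ increases to $\la^*$?
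\end{problem}

\begin{thebibliography}{99}

\bibitem{AJ24}
H.~Acharya and Z.~Jiang. Beyond the classification theorem of Cameron, Goethals, Seidel, and Shult. arXiv:2404.13136.

\bibitem{BDSS}
G.~Blekherman, S.~S. Dey, K.~Shu, and S.~Sun. Hyperbolic relaxation of $k$-locally positive semidefinite matrices. arXiv:2012.04031.

\bibitem{BN92}
F.~C. Bussemaker and A.~Neumaier. Exceptional graphs with smallest eigenvalue $-2$ and related problems. \emph{Math. Comp.}, 59:583--608, 1992.

\bibitem{CGSS76}
P.~J. Cameron, J.-M. Goethals, J.~J. Seidel, and E.~E. Shult. Line graphs, root systems, and elliptic geometry. \emph{J. Algebra}, 43:305--327, 1976.

\bibitem{CRS04}
D.~Cvetkovi\'c, P.~Rowlinson, and S.~Simi\'c. \emph{Spectral generalizations of line graphs: on graphs with least eigenvalue $-2$}. London Math. Soc. Lecture Note Ser. 314, Cambridge University Press, 2004.

\bibitem{D13}
L.~E. Dickson. Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors. \emph{Amer. J. Math.}, 35:413--422, 1913.

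\bibitem{H72}
A.~J. Hoffman. On limit points of spectral radii of non-negative symmetric integral matrices. In \emph{Graph theory and applications}, Lecture Notes in Math. 303, pages 165--172. Springer, 1972.

\bibitem{H77}
A.~J. Hoffman. On limit points of the least eigenvalue of a graph. \emph{Ars Combin.}, 3:3--14, 1977.

\bibitem{J25}
Z.~Jiang. On symmetric hollow integer matrices with eigenvalues bounded from below. arXiv:2408.16860.

\bibitem{JP25}
Z.~Jiang and A.~Polyanskii. Forbidden induced subgraphs for graphs and signed graphs with eigenvalues bounded from below. \emph{Forum Math. Sigma}, 13:e163, 2025. arXiv:2111.10366.

\bibitem{KRS82}
V.~Kumar, S.~B. Rao, and N.~M. Singhi. Graphs with eigenvalues at least $-2$. \emph{Linear Algebra Appl.}, 46:27--42, 1982.

\bibitem{S89}
J.~B. Shearer. On the distribution of the maximum eigenvalue of graphs. \emph{Linear Algebra Appl.}, 114/115:17--20, 1989.

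\bibitem{S22}
S.~Steinerberger. Discrete rearrangements and the P\'olya--Szeg\H{o} inequality on graphs. arXiv:2209.06765.

\end{thebibliography}

\end{document}
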